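\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[a4paper, total={5.75in, 9in}]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\xeq}{x_{\mathrm{eq}}}

\title{The arrow of time determines the a-priori probabilities of macrostates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Equal a-priori probabilities for microstates predict the future of a macroscopic system correctly but give it the wrong past. It has been suggested that equal probabilities should instead be given to the macrostates in which the universe could have begun. In this paper I prove that this works and that, to exponential accuracy, nothing else does. For a class of Markov dynamics with detailed balance, an initial distribution gives the correct past for every present state allowed by the macroscopic law if and only if no open set of macrostates has exponentially small probability. For a diffusing gas I also obtain an explicit error bound that does not depend on the age of the system. In the continuum limit, the original suggestion succeeds exactly when the number of slots in an unresolved segment of the gas tends to infinity.
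\end{abstract}

\section{Introduction}

A lukewarm cup of tea on a desk was hotter ten minutes ago. A faint, wide smell of perfume in a room was once a strong smell in one corner. We draw such conclusions by applying to the past the same laws of heat flow and diffusion that we apply to the future, and we are nearly always right.

Statistical mechanics has trouble explaining this. If all microstates are equally likely a-priori, then a system found away from equilibrium was most likely closer to equilibrium a moment ago, and our memories to the contrary are most likely false. The difficulty goes back to Boltzmann \cite{boltzmann} and was stressed by Feynman \cite{feynman}. The standard remedy is to postulate a particular low entropy beginning \cite{albert}. Given an initial macrostate and an autonomous macroscopic equation, De Roeck, Maes and Neto\v{c}n\'y \cite{dmn} derive the increase of entropy. Scharnhorst, Wolpert and Rovelli \cite{swr} point out that the competing conclusions depend on the times at which one chooses to condition.

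Chelvaniththilan \cite{source} proposed a different remedy: let every \emph{macrostate} be equally likely at the beginning. Lazarovici and Reichert \cite{lr} had defended a closely related rule, which is to prefer the past macrostate that makes the present most likely. The main calculation of \cite{source} recovers the diffusion equation for a short interval before the present. As that paper says, the calculation is not a proof, because the assumption is imposed just before the present and not at the beginning. The reasons offered there for choosing the assumption are described as speculations.

Here I prove three results. First, when the assumption is imposed at the true beginning, the diffusion equation holds at all earlier times, with an explicit error bound (Theorem \ref{thm:gas}). Second, and this is the main result, the assumption is necessary as well as sufficient. For a general class of dynamics, the initial distributions that always give the correct past are exactly those that treat all regions of macrostates equally, up to subexponential factors (Theorem \ref{thm:main}). Third, there is a sharp limit on how finely macrostates may be defined if they are to be given literally equal probabilities (Theorem \ref{thm:threshold}).

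The closest mathematical work that I know is that of van Enter, Fern\'andez, den Hollander and Redig \cite{efhr} and of Ermolaev and K\"ulske \cite{ek}. They study the most likely history of a spin system, given its present state, for specified initial distributions. In their variational problem the slope of the initial rate function enters the boundary condition for the history, which already suggests a result like the second one in smooth examples. The proof below allows arbitrary initial distributions and needs no large deviation principle for either the initial state or the dynamics. For sufficiency I use the reasoning familiar from Bayesian consistency \cite{schwartz}. For necessity I use ideas from the thermodynamic uncertainty relation \cite{ghpe,nh}.

Section 2 explains the ideas in a simple example. Sections 3 and 4 treat diffusion, and Section 5 contains the general result. Throughout, the system begins at time $0$ and the present is time $T>0$.

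\section{The assumption in a simple example}

\subsection{Particles with two states}

Take $N$ particles, each flipping independently between ``up'' and ``down'' at rate 1. The macrostate is the fraction $x$ that is up, and the macroscopic law is
\[
\varphi_t x=\tfrac12+(x-\tfrac12)e^{-2t}.
\]
From any initial state, Hoeffding's inequality \cite{hoeffding} gives $\Pr(|x_t-\varphi_t x_0|\ge\varepsilon)\le 2e^{-2N\varepsilon^2}$.

Making the $N+1$ initial macrostates equally likely is the same as choosing $p$ uniformly in $[0,1]$ and making each particle up with probability $p$. The probability that $k$ particles are up now is therefore
\[
e^{2T}\int_{\varphi_T0}^{\varphi_T1}\binom Nk p^k(1-p)^{N-k}\,dp .
\]
Suppose that $k/N$ tends to an interior point of the range of integration. The integrand has total integral $1/(N+1)$ and concentrates at that point, so this probability exceeds $1/(2N+2)$ for large $N$. Hence, for every $t\le T$,
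\[
\Pr\big(|x_t-\varphi_tx_0|\ge\varepsilon\;\big|\;x_T=k/N\big)\le 4(N+1)e^{-2N\varepsilon^2}.
\]
For example, let $e^{-2T}=1/2$ and suppose that 70\% of the particles are up now. We conclude that about 90\% were up at the beginning. Equal probabilities for microstates would give 60\%.

\subsection{Slow and fast clocks: a qualitative explanation}

Could some quite different a-priori probabilities do equally well? There are two ways of arriving at the present state $\varphi_Tx$. The system may have started at $x$ and evolved normally. Or it may have started a little further along, at $\varphi_sx$, and happened to evolve slowly. The number of flips is a Poisson variable with mean $NT$, so losing a time $s$ has a probability of roughly $e^{-Ns^2/2T}$.

Now suppose that the a-priori probabilities favour $\varphi_sx$ over $x$ by a factor $e^{Nas}$ with $a>0$. For small $s$ this outweighs the cost of running slowly, and we infer the wrong history. If $a<0$, a system that runs fast causes the same problem. So the a-priori probabilities cannot change exponentially along a trajectory.

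This is only a motivation. In a diffusing gas the number of jumps per particle diverges in the continuum limit, and slowing all of them down is far too costly. In Section 5, entropy will take the place of the number of jumps.

\section{Detailed calculations for diffusion}

I use the model of segments and slots from \cite{source}, in continuous time and without assuming that the segments are nearly empty. A ring of length 1 is divided into $m\ge3$ segments of $K$ slots each. Of the $L=mK$ slots, $N$ contain a particle. Every pair of slots in neighbouring segments exchanges its contents at rate $m^2/K$. A microstate lists the occupations $\eta_i\in\{0,1\}$ of the slots. A macrostate lists the numbers $n_j$ of particles in the segments, and contains $W=\prod_j\binom K{n_j}$ microstates. Write $\rho_j=n_j/K$ and $\|\rho\|^2=m^{-1}\sum_j\rho_j^2$.

The expected rate of change of $n_j$ is
\begin{equation}\label{drift}
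\frac{m^2}K\sum_{j'=j\pm1}\big[n_{j'}(K-n_j)-n_j(K-n_{j'})\big]=m^2(n_{j-1}+n_{j+1}-2n_j).
\end{equation}
So the mean of $\rho(t)$ is $U_t$ applied to the mean of $\rho(0)$, where the symmetric stochastic matrix $U_t$ solves this discrete diffusion equation.

I need one known property of symmetric exchange dynamics \cite[Ch.~VIII, Proposition 1.7 and duality]{liggett}. If the slots are initially independent, which includes a fixed initial microstate, then for every set $A$ of slots
\begin{equation}\label{neg}
\E\prod_{i\in A}\eta_i(t)\le\prod_{i\in A}\E\,\eta_i(t),
\end{equation}
and the same holds with $1-\eta_i$ in place of $\eta_i$.

\medskip
\emph{The probability of violating the diffusion equation.} Fix the initial microstate. If all $\theta_i\ge0$, expand $\prod_i[1+(e^{\theta_i}-1)\eta_i]$ and use (\ref{neg}) and Hoeffding's lemma. This gives
\[
\E\exp\sum_i\theta_i\big(\eta_i(t)-\E\eta_i(t)\big)\le\exp\Big(\frac18\sum_i\theta_i^2\Big).
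\]
The empty slots give the same bound if all $\theta_i\le0$. By the Cauchy--Schwarz inequality, it holds for arbitrary signs with $1/4$ in place of $1/8$. Now take $\theta$ to be constant on each segment, and average over independent centred Gaussian values of variance $1/K$. The result is
\[
\E\exp\big(\tfrac L2\|\rho(t)-U_t\rho(0)\|^2\big)\le2^{m/2}.
\]
By the Markov property, for any a-priori probabilities and any $s\le t$,
\begin{equation}\label{upper}
\Pr\big(\|\rho(t)-U_{t-s}\rho(s)\|\ge\varepsilon\big)\le2^{m/2}e^{-L\varepsilon^2/2}.
\end{equation}

\emph{The probability of the present macrostate.} Now give equal a-priori probabilities to the $V\le(K+1)^m$ macrostates, and equal probabilities to the microstates within each. Let $n$ be any macrostate with $N$ particles. Choose $0<\kappa\le1/2$ and a profile $q\in[\kappa,1-\kappa]^m$, and put $\delta=\|n/K-U_Tq\|$.

Let $\nu$ be the distribution in which the slots of segment $j$ are filled independently with probability $q_j$. It is uniform within each macrostate, so it gives an $N$-particle microstate a probability of at most $1/W$, whereas our assumption gives it $1/(VW)$. Since particles are conserved,
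\begin{equation}\label{dom}
\Pr(n(T)=n)\ge V^{-1}\,{\Pr}_\nu(n(T)=n).
\end{equation}

Start from $\nu$ and condition on the list of exchanges. These only permute the slots. So the numbers $n_j(T)$ are conditionally independent, and each is a sum of $K$ independent bits with means $p_i\in[\kappa,1-\kappa]$. For such a sum, with mean $a$, I claim that
\begin{equation}\label{local}
\Pr(\text{sum}=k)\ge\frac1{K+1}\exp\Big(-\frac{(k-a)^2}{\kappa^2K}\Big),\qquad k=0,\dots,K.
\end{equation}
To see this, tilt the bits exponentially so that the mean of the sum becomes $k$ (for $k=0$ or $K$, take the limiting point mass). Let $D$ be the relative entropy of the tilted distribution from the original one. The original probability of the value $k$ is $e^{-D}$ times its tilted probability. The tilted probability is at least $1/(K+1)$, because an integer mean of a sum of independent bits is a most probable value \cite{darroch}.

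The tilt has the least relative entropy among distributions with mean $k$. If $k\ge a$, compare it with independent bits of means $p_i'=p_i+(1-p_i)(k-a)/(K-a)$. Then
\[
D\le\sum_i\frac{(p_i'-p_i)^2}{p_i(1-p_i)}\le\frac{(k-a)^2}{\kappa(K-a)}\le\frac{(k-a)^2}{\kappa^2K}.
\]
The case $k<a$ follows by interchanging filled and empty slots. This proves (\ref{local}).

Let $a_j$ be the conditional mean of $n_j(T)$. Its average is $K(U_Tq)_j$. Its variance is at most that of $n_j(T)$, which is at most $K/4$ by (\ref{neg}). Multiplying (\ref{local}) over the segments and applying Jensen's inequality to the average over exchanges, we get
\begin{equation}\label{lower}
\ln{\Pr}_\nu(n(T)=n)\ge-m\ln(K+1)-\kappa^{-2}(L\delta^2+m/4).
\end{equation}
Dividing (\ref{upper}) by the lower bound from (\ref{dom}) and (\ref{lower}) proves the following.

\begin{theorem}\label{thm:gas}
Let all macrostates be equally likely at time $0$. With $n,q,\kappa,\delta$ as above, put
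\[
\varepsilon_0^2=\frac{2\delta^2}{\kappa^2}+\frac{4\ln(K+1)+1+\kappa^{-2}}K .
\]
Then for all $0\le s\le t\le T$ and $\varepsilon>0$,
\begin{equation}\label{retro}
\Pr\big(\|\rho(t)-U_{t-s}\rho(s)\|\ge\varepsilon\;\big|\;n(T)=n\big)\le e^{-L(\varepsilon^2-\varepsilon_0^2)/2}.
\end{equation}
\end{theorem}

The present macrostate is specified exactly here, and $\varepsilon_0$ depends on neither $T$ nor $m$ for a given $\delta$. For instance, $K=10^{12}$, $\kappa=0.1$ and $\delta=10^{-6}$ give $\varepsilon_0\approx2\times10^{-5}$.

Some condition like the smallness of $\delta$ is unavoidable. If a history obeys the diffusion equation from time $0$, then its present profile is close to $U_T\rho(0)$. No choice of a-priori probabilities can supply such a history for a profile that is too sharp to have been diffusing for a time $T$.

\section{Entropy and memories of the past}

Theorem \ref{thm:gas} gives the second law in the past. Let $h(p)=-p\ln p-(1-p)\ln(1-p)$. The entropy $\ln W$ lies between $K\sum_jh(\rho_j)-m\ln(K+1)$ and $K\sum_jh(\rho_j)$. Since $h$ is concave and $U_t$ is doubly stochastic, applying $U_t$ cannot decrease the sum. Also $|h(p)-h(p')|\le h(|p-p'|)$. So for $\varepsilon\le1/2$, except on the event in (\ref{retro}), Jensen's inequality gives
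\[
\ln W(t)\ge\ln W(s)-Lh(\varepsilon)-m\ln(K+1).
\]

It also tells us when to trust a memory. Suppose that an observer remembers the history $U_tq$, and that this matches the present to within $\delta$. H\"older's inequality in the eigenbasis of $U_t$ gives $\|U_tv\|\le\|v\|^{1-t/T}\|U_Tv\|^{t/T}$. Apply this to $v=\rho(0)-q$, which has $\|v\|\le1$, and use (\ref{retro}) for the intervals $[0,t]$ and $[0,T]$. For each $t\le T$ we find
\[
\|\rho(t)-U_tq\|\le\varepsilon+(\varepsilon+\delta)^{t/T}
\]
with conditional probability at least $1-2e^{-L(\varepsilon^2-\varepsilon_0^2)/2}$. So a memory that agrees with the diffusion equation and with the present is very probably close to the truth.

With equal probabilities for microstates, the process is instead stationary and reversible. Then (\ref{upper}) places $\rho(t)$ near $U_{T-t}(n/K)$, and the same memory is very probably false.

\section{The reason for the assumption}

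For each size $N$, consider an irreducible continuous-time Markov chain on a finite set of microstates $\omega$. Assume that it satisfies detailed balance with respect to its equilibrium distribution $\pi$, which is what time-reversal symmetry means for such a chain. Write $\alpha P_t$ for the distribution at time $t$ starting from $\alpha$, and $P^\omega_t$ if the start is $\omega$. Let $D(\alpha\|\beta)=\sum\alpha\ln(\alpha/\beta)$ and $H(\alpha)=D(\alpha\|\pi)$.

A microstate has a macroscopic appearance $M(\omega)$ in a compact metric space $(X,d)$, and $M_t$ is the appearance at time $t$. Every point of $X$ is assumed to be a limit of appearances as $N\to\infty$. Open balls are written $B(x,\delta)$. The macroscopic law is a jointly continuous semigroup $\varphi_t$ on $X$, with $\varphi_T$ one-to-one. I will use three conditions.

\begin{itemize}
\item[(A)] \emph{Entropy is extensive.} There is a constant $c$ with $\pi(\omega)\ge e^{-cN}$ for all $\omega$. In particular $H(\alpha)\le cN$ for all $\alpha$.
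\item[(B)] \emph{The law predicts the future.} For all $t,\varepsilon>0$ there is $b>0$ such that, for large $N$ and every initial microstate,
\[
\Pr\Big(\sup_{s\le t}d(M_s,\varphi_sM_0)\ge\varepsilon\Big)\le e^{-bN}.
\]
\item[(C)] \emph{The system relaxes to one equilibrium.} There is $\xeq$ with $\varphi_tx\to\xeq$ for all $x$. There is $\gamma>0$, independent of $N$, with $H(\alpha P_t)\le e^{-\gamma t}H(\alpha)$ for all $\alpha$ and $t$. Finally, a state that looks like equilibrium soon has nearly the equilibrium entropy:
\begin{equation}\label{le}
\lim_{\delta\to0}\limsup_{N\to\infty}\ \max_{M(\omega)\in B(\xeq,\delta)}\frac1NH(P^\omega_{T/2})=0 .
\end{equation}
\end{itemize}

These conditions concern only the forward dynamics. Now let $\mu_N$ be \emph{any} distributions of the initial microstate, which I will call the prior. They need not be uniform within macrostates. Define
\[
J(x)=\lim_{\delta\to0}\limsup_{N\to\infty}\Big[-\frac1N\ln\mu_N\big(M\in B(x,\delta)\big)\Big]\in[0,\infty].
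\]
It follows directly from this definition that $J$ is lower semicontinuous. Call the prior \emph{flat} if $J=0$ everywhere. This means that every nonempty open set of macrostates has probability $e^{-o(N)}$, whatever its entropy. Equal probabilities for $e^{o(N)}$ macrostates, each with a single appearance, are flat.

Let $G(x,\delta)$ be the observation that $M_T\in B(\varphi_Tx,\delta)$. Call the prior \emph{correct at $x$} if, for every $\varepsilon>0$ and all sufficiently small $\delta>0$, the probability
\[
\Pr\Big(\sup_{t\le T}d(M_t,\varphi_tx)\ge\varepsilon\;\Big|\;G(x,\delta)\Big)
\]
is exponentially small in $N$. Call it \emph{weakly correct at $x$} if, for every $\varepsilon>0$, there is some $\delta>0$ with
\[
\Pr\big(M_0\in B(x,\varepsilon)\;\big|\;G(x,\delta)\big)\ge e^{-o(N)}.
\]
This second requirement is very mild. It only asks that the right beginning should not be ruled out with exponential confidence.

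\begin{theorem}\label{thm:main}
Assume (A) and (B).
\begin{itemize}
\item[(i)] If $J(x)=0$, the prior is correct at $x$.
\item[(ii)] If the prior is weakly correct at every point of a trajectory $\{\varphi_sx:s\ge0\}$, then $J$ is constant on that trajectory.
\item[(iii)] If (C) also holds, then the following are equivalent: the prior is flat; it is correct at every point; it is weakly correct at every point.
\end{itemize}
\end{theorem}

The proof uses two inequalities that I derive in Appendix 1. For all distributions $\alpha$ and all $T'>0$,
\begin{equation}\label{clock}
D(\alpha P_{T'}\|\alpha P_T)\le\frac{(T'-T)^2}{4TT'}\,H(\alpha).
\end{equation}
Under (C) there is a constant $C$, depending only on $\gamma T$, such that for all $\alpha$ and $\beta$,
\begin{equation}\label{bridge}
D(\beta\|\alpha P_{T/2})\le C\,[H(\alpha)+H(\beta)].
\end{equation}

\emph{Proof of (i).} Fix $\varepsilon$. Since $X$ is compact and $\varphi_T$ is one-to-one, there is $\delta_0<\varepsilon/2$ such that $d(\varphi_Ty,\varphi_Tx)<2\delta_0$ implies $\sup_{t\le T}d(\varphi_ty,\varphi_tx)<\varepsilon/2$. Let $\delta<\delta_0$. A history in $G(x,\delta)$ that strays by $\varepsilon$ from $\varphi_tx$ must then stray by $\delta_0$ from $\varphi_tM_0$. By (B), such histories have probability at most $e^{-bN}$. Also by (B), for small $\delta'$ and large $N$,
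\[
\Pr(G(x,\delta))\ge\tfrac12\mu_N\big(M\in B(x,\delta')\big)=e^{-o(N)}.
\]
Dividing the two bounds proves (i).

\medskip
\emph{Comparing two beginnings.} Say that $y$ \emph{imitates $z$ at cost $k$} if the following holds. For all $\delta,\theta>0$ there is $\delta'>0$ such that, for large $N$, every initial microstate with appearance in $B(y,\delta')$ gives $G(z,\delta)$ a probability of at least $e^{-(k+\theta)N}$. If this is so and the prior is weakly correct at $z$, then for any $\varepsilon$ and a suitable $\delta$,
\begin{align*}
\mu_N\big(M\in B(z,\varepsilon)\big)&\ge\Pr\big(M_0\in B(z,\varepsilon)\mid G(z,\delta)\big)\Pr(G(z,\delta))\\
&\ge e^{-o(N)}\,\mu_N\big(M\in B(y,\delta')\big)\,e^{-(k+\theta)N}.
\end{align*}
Letting $N\to\infty$ and then $\theta,\varepsilon\to0$, we obtain
\begin{equation}\label{compare}
J(z)\le J(y)+k.
\end{equation}

To bound costs, note that merging outcomes into an event $E$ and its complement cannot increase relative entropy. Hence
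\begin{equation}\label{event}
-\ln P_T^\omega(E)\le\frac{D(\beta\|P_T^\omega)+\ln2}{\beta(E)}.
\end{equation}
So it is enough to find distributions $\beta$ that give $E=\{M\in B(\varphi_Tz,\delta)\}$ a probability tending to 1 and have $D(\beta\|P^\omega_T)\le(k+\theta/2)N$, uniformly in the relevant $\omega$.

\medskip
\emph{Proof of (ii).} Let $z$ lie on the trajectory and let $0<s\le T/2$. If $M(\omega)$ is close enough to $\varphi_sz$, then by (B) the distribution $\beta=P^\omega_{T-s}$ is concentrated near $\varphi_Tz$. By (\ref{clock}) and (A), $\varphi_sz$ therefore imitates $z$ at cost $cs^2/2T^2$. This is the slow clock of Section 2.2.

If instead $M(\omega)$ is close to $z$, then $\beta=P^\omega_{T+s}$ is concentrated near $\varphi_T(\varphi_sz)$. So $z$ imitates $\varphi_sz$ at the same cost. By (\ref{compare}), each of $J(z)$ and $J(\varphi_sz)$ is at most the other plus $cs^2/2T^2$.

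Divide a time $t$ into $\ell$ steps of length $s=t/\ell$. Each of $J(x)$ and $J(\varphi_tx)$ is then at most the other plus $ct^2/(2T^2\ell)$. Letting $\ell\to\infty$ proves (ii).

\medskip
\emph{Proof of (iii).} A flat prior is correct by (i), and a correct prior is weakly correct. It remains to suppose that the prior is weakly correct everywhere and that $J(x)>0$ for some $x$.

Pass to a subsequence of sizes along which some ball around $x$ has probability at most $e^{-aN}$, with $a>0$. By compactness, pass to a further subsequence along which the distribution of $M_0$ converges, and let $y$ be in the support of the limit. All the hypotheses still hold along this subsequence. With $J$ recomputed along it, $J(x)\ge a$ and $J(y)=0$. By (ii), $J(\varphi_ty)=0$ for all $t$. Lower semicontinuity then gives $J(\xeq)=0$.

Choose microstates $\xi$ with $M(\xi)\to x$, fix $s>0$, and put $\beta=P^\xi_{T+s}$. This distribution is concentrated near $\varphi_T(\varphi_sx)$ and has $H(\beta)\le cNe^{-\gamma s}$. Applying (\ref{bridge}) with $\alpha=P^\omega_{T/2}$ gives
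\[
D(\beta\|P_T^\omega)\le C\,H(P^\omega_{T/2})+CcNe^{-\gamma s}.
\]
By (\ref{le}), $\xeq$ imitates $\varphi_sx$ at cost $Cce^{-\gamma s}$. So (ii) and (\ref{compare}) give
\[
J(x)=J(\varphi_sx)\le J(\xeq)+Cce^{-\gamma s}=Cce^{-\gamma s}.
\]
Letting $s\to\infty$ contradicts $J(x)\ge a$. This completes the proof.

\medskip
Let us apply this to the gas of Section 3. Fix the filling fraction $r=N/L\in(0,1)$ and let $m\to\infty$, allowing $K\ge1$ to vary in any way. Let $X$ be the set of profiles on the ring with values in $[0,1]$ and mean $r$, with the weak topology. Let $M$ be the step function with values $\rho_j$, and let $\varphi_t$ solve $\partial_t\rho=\partial_x^2\rho$.

\begin{theorem}\label{thm:threshold}
For this gas, a prior is correct at every profile if and only if it is flat. Equal a-priori probabilities for the macrostates $(n_1,\dots,n_m)$ are correct at every profile if and only if $K\to\infty$.
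\end{theorem}

The first statement follows from Theorem \ref{thm:main}, whose conditions I check in Appendix 2. If $K\to\infty$, every macrostate has probability at least $(K+1)^{-m}=e^{-o(N)}$, so the prior is flat.

Suppose instead that $K$ is bounded along a subsequence. The prior is unchanged when the segments are permuted. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, the mean density in the first $\lfloor m/2\rfloor$ segments differs from $r$ by more than $\varepsilon$ with probability at most $2e^{-2\varepsilon^2\lfloor m/2\rfloor}$. Since $m\ge N/K$, this is exponentially small in $N$. So $J>0$ at any profile whose two halves have different means, and the prior is not flat. This proves Theorem \ref{thm:threshold}.

\medskip
These results answer an objection raised in \cite{source}, namely that a-priori probabilities should not depend on what an observer can resolve. Only flatness matters, and every resolution with $K\to\infty$ gives it. They also show that the a-priori penalty attached to a low entropy beginning must be subexponential, although its share of the microstates is exponentially small.

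Condition (C) excludes systems with several equilibria, but part (ii) still applies to them. Suppose that $X$ is connected, that each trajectory converges to one of countably many points, and that the prior satisfies a large deviation principle with a finite continuous rate function. This function is $J$. If the prior is weakly correct everywhere, (ii) shows that $J$ takes only countably many values. So it is constant, and hence zero.

Detailed balance cannot simply be dropped. Consider a pointer that steps one way around a circle of $N^2$ positions at rate $N^2$. It satisfies (A) and (B), with $\varphi_t$ a rotation, and it deviates from $\varphi_t$ with probability at most $e^{-bN^2}$. Every prior with weights of at least $e^{-O(N)}$ is then correct, flat or not, so (ii) fails.

Some questions are left open. I have not proved necessity for Hamiltonian or quantum dynamics. The age $T$ is fixed and known, and the observer is not part of the model. Finally, imposing the prior at the beginning rather than at the end is itself a time-asymmetric step. The theorems determine what the prior must be once that step is taken.

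\section*{Appendix 1: The cost of changing the clock}

Let $\alpha$ and $\beta$ be strictly positive distributions, and let $\tau(t)\ge0$ be continuously differentiable. Put
\[
F(t)=D(\beta P_{\tau(t)}\|\alpha P_t),\qquad\sigma(s)=-\frac{d}{ds}H(\beta P_s).
\]
I will show that
\begin{equation}\label{key}
F'(t)\le\tfrac14\,(\tau'(t)-1)^2\,\sigma(\tau(t)).
\end{equation}
The pointwise estimate behind this is the quadratic bound of Gingrich, Horowitz, Perunov and England \cite{ghpe}. Nishiyama and Hasegawa \cite{nh} give the limit $T'\to T$ of (\ref{clock}) as a bound on Fisher information. Inequality (\ref{bridge}) is an entropy version of reverse hypercontractivity \cite{mos}.

Let $f$ and $g$ be the densities of $\alpha P_t$ and $\beta P_{\tau(t)}$ with respect to $\pi$. Put $\psi=g/f$ and $\lambda=\tau'(t)$. For an unordered pair $\{\omega,\omega'\}$, let $Q$ be $\pi(\omega)$ times the jump rate from $\omega$ to $\omega'$, and write $\nabla f=f(\omega')-f(\omega)$. By detailed balance $Q$ is symmetric, and summation by parts gives
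\[
F'=\sum_{\text{pairs}}Q\,\big[-\lambda\nabla g\,\nabla\ln\psi+\nabla\psi\,\nabla f\big],\qquad
\sigma(\tau(t))=\sum_{\text{pairs}}Q\,\nabla g\,\nabla\ln g .
\]
For one pair, put $a=g(\omega)$, $b=g(\omega')$ and $v=\nabla\ln\psi$. Then $\nabla\psi\nabla f=b(1-e^{-v})+a(1-e^v)$. By Taylor's formula, the square bracket equals
\[
(1-\lambda)(b-a)v-v^2\Phi(v),\qquad\Phi(v)=\int_0^1(1-z)\big(be^{-zv}+ae^{zv}\big)\,dz .
\]
The function $\Phi$ is convex. At $w=\ln(b/a)$, the substitution $z\mapsto1-z$ shows that
\[
\Phi'(w)=\int_0^1z(1-z)\big(a^{1-z}b^z-a^zb^{1-z}\big)dz=0,\qquad
\Phi(w)=\int_0^1a^{1-z}b^z\,dz=:\Lambda .
\]
So $\Phi\ge\Lambda$ everywhere, and $\Lambda w=b-a$. The bracket is therefore at most
\[
(1-\lambda)(b-a)v-\Lambda v^2\le\frac{(1-\lambda)^2(b-a)^2}{4\Lambda}=\frac{(1-\lambda)^2}4(b-a)\ln\frac ba .
\]
Summing over pairs proves (\ref{key}).

For (\ref{clock}), take $\beta=\alpha$ and $\tau(t)=\lambda t$ with $\lambda=T'/T$. Then $F(0)=0$ and $\int_0^T\sigma(\lambda t)\,dt\le H(\alpha)/\lambda$, which gives the result.

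For (\ref{bridge}), use a clock with $|\tau'|=ke^{\gamma\tau/2}$, where $k=8/(\gamma T)$. It runs from $0$ to $\infty$, or from $\infty$ to $0$, in a time $T/4$. Integration by parts and (C) give
\[
\int_0^\infty e^{\gamma s/2}\sigma(s)\,ds=H(\beta)+\frac\gamma2\int_0^\infty e^{\gamma s/2}H(\beta P_s)\,ds\le2H(\beta).
\]
So in either direction, changing variables to $s=\tau(t)$ in (\ref{key}) shows that $F$ increases by at most
\[
\frac14\int_0^\infty\big(ke^{\gamma s/2}+2+k^{-1}e^{-\gamma s/2}\big)\sigma(s)\,ds\le CH(\beta),\qquad C=\frac{(k+1)^2}{2k}.
\]
First take $\beta=\alpha$ and run the clock forward during $[0,T/4)$. Since $\alpha P_\tau\to\pi$, we get $D(\pi\|\alpha P_{T/4})\le CH(\alpha)$. Then take the given $\beta$ and run the clock backward during $(T/4,T/2]$. This gives
\[
D(\beta\|\alpha P_{T/2})\le D(\pi\|\alpha P_{T/4})+CH(\beta),
\]
and (\ref{bridge}) follows.

Both (\ref{clock}) and (\ref{bridge}) extend by continuity to distributions with zeros, because $\alpha P_t$ is strictly positive for $t>0$.

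\section*{Appendix 2: Checking the conditions for the diffusing gas}

Use the metric $d(\rho,\rho')=\sum_{k\ne0}2^{-|k|}|\hat\rho(k)-\hat\rho'(k)|$, where the hats denote Fourier coefficients. Then $X$ is compact, and $\varphi_t$ is jointly continuous, one-to-one and converges to the constant profile $r$. Any profile $\rho$ is a limit of appearances, as we see by putting $\lfloor L\int_0^{j/m}\rho\rfloor$ particles in the first $j$ segments for each $j$. The distribution $\pi$ is uniform on at most $2^L$ microstates, so (A) holds.

\medskip
\emph{Condition (B).} Put $Y_k=L^{-1}\sum_jn_je^{-2\pi \mathrm{i}kj/m}$. It differs from the $k$th Fourier coefficient of $M$ by $O(|k|/m)$. By (\ref{drift}),
\[
Z_t=Y_k(t)-Y_k(0)+\lambda_k\int_0^tY_k(s)\,ds,\qquad\lambda_k=4m^2\sin^2(\pi k/m),
\]
is a martingale. Its jumps are at most $a=2\pi|k|/(mL)$ and occur at a total rate of at most $m^2L$. So its predictable quadratic variation up to time $t$ is at most $v=4\pi^2k^2t/L$.

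By the Bernstein inequality for martingales \cite{geer}, its real and imaginary parts each reach $\varepsilon$ in absolute value before time $t$ with probability at most $2\exp[-\varepsilon^2/(2v+2a\varepsilon)]$. This is exponentially small in $L$. Solving for $Y_k$ gives
\[
|Y_k(s)-e^{-\lambda_ks}Y_k(0)|\le2\sup_{s'\le t}|Z_{s'}|\qquad(s\le t).
\]
Since $\lambda_k\to4\pi^2k^2$, and finitely many values of $k$ control $d$ to any given accuracy, (B) follows.

\medskip
\emph{Exponential decay of $H$.} Let $\nabla_{ii'}g$ be the change in $g$ when slots $i$ and $i'$ are exchanged. Let $\langle\cdot\rangle$ be the uniform average, and $\Ent f=\langle f\ln f\rangle-\langle f\rangle\ln\langle f\rangle$. Lee and Yau \cite[Theorem 5]{leeyau} proved that, for $k$ particles in $l$ slots with $0<k<l$,
\[
\Ent(g^2)\le C_0\ln\Big(\frac{l^2}{k(l-k)}\Big)\,\frac1l\sum_{i<i'}\big\langle(\nabla_{ii'}g)^2\big\rangle ,
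\]
where $C_0$ is universal. I apply this to a block of $\ell\ge2$ consecutive segments, so that $l=\ell K$, using the usual comparison by paths. Define
\[
\mathcal E(g)=\frac{m^2}{2K}\sum\big\langle(\nabla_{ii'}g)^2\big\rangle,
\]
where the sum is over pairs of slots in neighbouring segments of the block. Let $e_j$ be the mean of the $K^2$ terms $\langle(\nabla_{ii'}g)^2\rangle$ joining segments $j$ and $j+1$.

Join two slots by a path through uniformly chosen slots of the segments between them. If they lie in the same segment, go through one slot of a neighbouring segment of the block. The path has at most $\ell$ steps and crosses each boundary between segments at most twice. The exchange of its ends is a product of the exchanges along its steps, each used at most twice, and each exchange preserves the uniform distribution.

By the triangle and Cauchy--Schwarz inequalities, the mean of $\langle(\nabla_{ii'}g)^2\rangle$ over all pairs is therefore at most $8\ell\sum_je_j$. There are fewer than $l^2/2$ pairs, so
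\begin{equation}\label{lsi}
\Ent(g^2)\le8C_0\ln\Big(\frac{l^2}{k(l-k)}\Big)\frac{\ell^2}{m^2}\,\mathcal E(g).
\end{equation}

Now let $f$ be the density of the evolving distribution of the whole gas, and let $\sigma=-dH/dt$. Since $(b-a)\ln(b/a)\ge4(\sqrt b-\sqrt a)^2$, we have $\sigma\ge4\mathcal E(\sqrt f)$ for the whole ring. Taking $\ell=m$ in (\ref{lsi}) gives $\sigma\ge\gamma H$, with $\gamma>0$ depending only on $r$. This is the required decay.

\medskip
\emph{Condition (\ref{le}).} For $K=1$, results of this kind are due to Kosygina \cite{kosygina}. The following argument covers all $K$. Start from a microstate $\omega$. Since $\int_0^{T/2}\sigma\le L\ln2$, there is a time $t\in(0,T/2]$ with $\sigma(t)\le2L/T$. As $H$ decreases, it is enough to bound $H(P^\omega_t)$.

Divide the ring into $R$ nearly equal blocks, each with at most $2m/R$ segments, and fix $\zeta\in(0,1/2)$. By the chain rule, $H(P^\omega_t)$ is the relative entropy $H_1$ of the numbers of particles in the blocks, plus the conditional relative entropy $H_2$ given those numbers.

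Given the numbers, $\pi$ is a product of uniform distributions. By subadditivity of $\Ent$ for product measures, $H_2$ is at most the sum of the averaged entropies of $f$ in the separate blocks. For a block with $k/l\in[\zeta,1-\zeta]$, use (\ref{lsi}), in which the logarithm is at most $\ln(2/\zeta)$. For any other block, use $\Ent f\le\langle f\rangle\ln\binom lk\le\langle f\rangle\,l\,h(\zeta)$. Adding these bounds gives
\[
H_2\le Lh(\zeta)+\frac{8C_0\ln(2/\zeta)}{R^2}\,\sigma(t)\le L\Big[h(\zeta)+\frac{16C_0\ln(2/\zeta)}{R^2T}\Big].
\]

Let block $p$ have $l_p$ slots and $k_p$ particles at time $t$. The equilibrium probability of these numbers is $\prod_p\binom{l_p}{k_p}/\binom LN$. Since $H_1$ is at most the expected value of minus its logarithm,
\[
H_1\le R\ln(L+1)+L\,\E\Big[h(r)-\sum_p\frac{l_p}L\,h(k_p/l_p)\Big].
\]
The mean of a profile over a fixed arc is continuous on $X$, and $\xeq$ is a fixed point of $\varphi_t$. So if $M(\omega)\in B(\xeq,\delta)$, condition (B) shows that every $k_p/l_p$ tends to $r$ in probability as $N\to\infty$ and then $\delta\to0$. This holds uniformly in $\omega$ and in $t\le T/2$. Thus $H_1/L\to0$ in this limit. Letting $R\to\infty$ and then $\zeta\to0$ proves (\ref{le}).

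\end{document}
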